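\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Corr}{\operatorname{\mathbf{Corr}}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\uE}{\mathsf{E}}

\title[Approximate K\H{o}nig's theorem by Euler splitting]{Approximate K\H{o}nig's line coloring theorem and approximate Schreier decorations by Euler splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greb\'{\i}k proved that K\H{o}nig's line coloring theorem, the existence of balanced orientations and the existence of Schreier decorations hold for bounded degree Borel graphs up to an arbitrarily small error with respect to any Borel probability measure. We give a short self-contained proof. All three statements follow from one elementary lemma on splitting the edges into two classes. The proof uses no version of Vizing's theorem, no augmenting paths, no quasi-invariant measures and no transfinite induction.
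\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Petersen, the edges of a finite $2\Delta$-regular graph can be directed and colored with $\Delta$ colors so that each color enters and leaves each vertex exactly once. This structure, a \emph{Schreier decoration}, presents the graph as a Schreier graph of the free group of rank $\Delta$. It is usually obtained by combining a balanced orientation with K\H{o}nig's line coloring theorem.

Measurable Schreier decorations need not exist, as an example of Laczkovich \cite{Lac} shows already for $\Delta=1$. T\'oth \cite{Toth} proved that $2\Delta$-regular unimodular random graphs nevertheless have invariant random Schreier decorations. On the way he obtained, building on Cs\'oka, Lippner and Pikhurko \cite{CLP}, an approximate K\H{o}nig theorem for invariant measures. Greb\'{\i}k \cite{Gre} then established approximate versions of Petersen's theorem and of both its ingredients for arbitrary Borel probability measures. The aim of this note is to give a simpler proof of his theorem, which we now state.

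A \emph{Borel graph} $\G=(V,\mathcal{B},E)$ consists of a standard Borel space $(V,\mathcal{B})$ and a symmetric irreflexive Borel set $E\subseteq V\times V$. Its maximum degree is $\Delta(\G)$. We call $\G$ \emph{bipartite} if it has no odd cycles; a Borel bipartition is not assumed.

An \emph{edge coloring} is a symmetric Borel map $c:E\to k=\{0,\dots,k-1\}$, and $\Corr(c)$ is the set of vertices at which no color is repeated. An \emph{orientation} is a Borel set $S\subseteq E$ containing exactly one of $(x,y)$, $(y,x)$ for each edge. Let $\out_S(v)$ and $\inn_S(v)$ be the sets of elements of $S$ that start and end at $v$, respectively, and let $\Corr(S)$ be the set of $v$ with $|\out_S(v)|=|\inn_S(v)|$. Finally, $\Corr(S,c)$ is the set of $v\in\Corr(S)$ such that $c$ is injective on $\out_S(v)$ and on $\inn_S(v)$.

\begin{definition}
Let $\G$ be a Borel graph of bounded degree. In each item below, the condition is required for all Borel probability measures $\mu$ on $V$ and all $\epsilon>0$.
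\begin{itemize}
\item The \emph{approximate chromatic index} $\chi'_{App}(\G)$ is the least $k$ such that some edge coloring $c:E\to k$ has $\mu(\Corr(c))>1-\epsilon$.
\item $\G$ admits \emph{approximate balanced orientation} if some orientation $S$ has $\mu(\Corr(S))>1-\epsilon$.
\item A $2\Delta$-regular $\G$ admits \emph{approximate Schreier decoration} if some orientation $S$ and edge coloring $c:E\to\Delta$ have $\mu(\Corr(S,c))>1-\epsilon$.
\end{itemize}
\end{definition}

In \cite{Gre} the coloring in the last item may be partial; ours will be total.

\begin{theorem}[Greb\'{\i}k \cite{Gre}]\label{th:main}
Let $\G$ be a Borel graph of bounded degree.
\begin{itemize}
\item[(I)] If $\G$ is bipartite, then $\chi'_{App}(\G)=\Delta(\G)$.
\item[(II)] $\G$ admits approximate balanced orientation if and only if all its degrees are even.
\item[(III)] If $\G$ is $2\Delta$-regular, then it admits approximate Schreier decoration.
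\end{itemize}
\end{theorem}

The proof of (I) in \cite{Gre} starts from the approximate Vizing theorem of Greb\'{\i}k and Pikhurko \cite{GP}. It then makes the extra color rare by a transfinite sequence of augmentations along alternating paths, weighted by the cocycle of a quasi-invariant measure. Part (II) has a separate proof there, which removes a maximal family of cycles and exhausts the remaining forest by growing paths.

We instead take an edge coloring that nearly maximizes the expected number of distinct colors at a vertex. If one color is repeated and another is missing on a set of substantial measure, we recolor all edges of these two colors evenly. Up to an arbitrarily small error, this gains a color on that set and loses nothing at any other vertex, which contradicts the choice of the coloring. The comparison is made vertex by vertex, so the relation between the measure and the graph plays no role. The lemma that provides the even recoloring also gives (II), when applied to the subdivision of $\G$.

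The ingredients are classical. Balancing two colors at a time along Euler trails is the method of de Werra \cite{dW71,dW09}; see also Gabow \cite{Gab}. Maximizing the number of colors seen at the vertices is how Bondy and Murty \cite[Section~6.1]{BM} prove the finite K\H{o}nig theorem, and is an idea used by Fournier \cite{Fou}. Pairing edges and cutting the resulting trails is standard in distributed degree splitting, see e.g.\ \cite{MNS}. Our cuts come from the usual proof of the Slaman--Steel marker lemma \cite[Lemma~6.7]{KM}; compare the approximate colorings of hyperfinite graphs in \cite{CK}. The passage from (I) and (II) to (III) is the one used in \cite{Toth,Gre}. What we add is the observation that the finite extremal argument survives for an arbitrary measure, with a near-maximizer in place of a maximizer.

\begin{remark}
The error $\epsilon$ cannot be replaced by a null set, by the examples of Laczkovich \cite{Lac} and Kun \cite{Kun}. For results with null error that allow extra colors or some slack in the degrees, see Bowen and Weilacher \cite{BW} and the recent work of Bernshteyn, Bowen and Weilacher \cite{BBW}. None of these is used below.
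\end{remark}

\section{Preliminaries}

We write $\uE$ for the standard Borel space of unordered edges of $\G$, and $N(v)\subseteq\uE$ for the set of edges at $v$. Edge colorings are regarded as maps on $\uE$.

We need two textbook facts. First, every standard Borel space is Borel isomorphic to a Borel subset of $[0,1]$ \cite[Theorem~15.6]{Kec}. Second, by the Lusin--Novikov theorem \cite[Theorem~18.10]{Kec}, a Borel relation with countable sections is a countable union of graphs of Borel functions with Borel domains. So in a locally finite Borel graph, quantifying, counting and taking infima over a neighborhood or a connected component preserve Borelness. This shows that all sets and maps defined below are Borel.

An edge coloring with two colors is \emph{balanced at $v$} if the numbers of edges in $N(v)$ of the two colors differ by at most one.

\begin{lemma}\label{lem:split}
Let $\G$ be a locally finite bipartite Borel graph. There are edge colorings $d_n:\uE\to 2$, $n\ge1$, such that for every vertex $v$ the coloring $d_n$ is balanced at $v$ for all large $n$.
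\end{lemma}

\begin{proof}
Identify $\uE$ with a Borel subset of $[0,1]$. At each vertex $v$, list $N(v)$ in increasing order and pair the first edge with the second, the third with the fourth, and so on, leaving at most one unpaired. Let $\LL$ be the Borel graph with vertex set $\uE$ in which two edges are adjacent if they are paired at some vertex. An edge has at most one partner at each of its two endpoints. Hence $\LL$ has maximum degree at most two, and a cycle in $\LL$ traces a closed walk of the same length in $\G$. In particular, $\LL$ is bipartite.

Let $m(e)\in[0,1]$ be the infimum of the $\LL$-component of $e$, and put
\[
A_n=\{e\in\uE: m(e)<e<m(e)+1/n\}.
\]
These sets decrease and have empty intersection. We choose a root in each component $C$ of the graph $\LL-A_n$ obtained by deleting $A_n$. If $C$ has elements with fewer than two neighbors in $C$, then it has at most two of them, and the root is the least one. Otherwise $C$ is an entire component of $\LL$. Since it misses $A_n$, it contains its infimum, which we take as the root.

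For $e\notin A_n$ let $d_n(e)$ be the parity of the distance in $\LL-A_n$ from $e$ to the root of its component, and let $d_n=0$ on $A_n$. As $\LL$ is bipartite, paired edges outside $A_n$ receive different colors. So $d_n$ is balanced at $v$ whenever $N(v)\cap A_n=\emptyset$. This holds for all large $n$ because $N(v)$ is finite.
\end{proof}

\section{Approximate K\H{o}nig's line coloring theorem}

For an edge coloring $c$, let $s_c(v)=|c(N(v))|$ be the number of distinct colors at $v$.

\begin{proposition}\label{pr:main}
Let $\G$ be a locally finite bipartite Borel graph, $\mu$ a Borel probability measure on $V$, $k\ge1$ and $\epsilon>0$. There is an edge coloring $c:\uE\to k$ such that
\[
\mu\big(\{v\in V: s_c(v)\ne\min(k,\deg(v))\}\big)<\epsilon.
\]
\end{proposition}

\begin{proof}
Let $M\le k$ be the supremum of $\int s_c\,d\mu$ over all edge colorings $c:\uE\to k$, and fix $c$ with
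\[
\int s_c\,d\mu>M-\epsilon/k^2.
\]
For colors $\alpha\ne\beta$, let $B_{\alpha\beta}$ be the set of vertices at which $\alpha$ is repeated and $\beta$ is missing. At a vertex outside all these sets, no color is repeated or no color is missing, and in both cases $s_c(v)=\min(k,\deg(v))$. It therefore suffices to show that $\mu(B_{\alpha\beta})<\epsilon/k^2$.

Apply Lemma~\ref{lem:split} to the subgraph $(V,c^{-1}(\{\alpha,\beta\}))$, naming the two colors $\alpha$ and $\beta$. Let $c_n$ be equal to $d_n$ on this subgraph and to $c$ elsewhere. Consider a vertex $v$ of degree $t$ in the subgraph. For all large $n$ the coloring $d_n$ is balanced at $v$, so $c_n$ uses exactly $\min(2,t)$ of the colors $\alpha,\beta$ at $v$. The coloring $c$ uses at most that many, and strictly fewer if $v\in B_{\alpha\beta}$. The other colors are unchanged. Thus
\[
\liminf_{n\to\infty}s_{c_n}(v)\ge s_c(v)+\mathbf{1}_{B_{\alpha\beta}}(v)\qquad\text{for every }v\in V,
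\]
and Fatou's lemma gives
\[
M\ge\liminf_{n\to\infty}\int s_{c_n}\,d\mu\ge\int s_c\,d\mu+\mu(B_{\alpha\beta})>M-\epsilon/k^2+\mu(B_{\alpha\beta}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}~(I)]
We may assume that $\G$ has an edge. For $k=\Delta(\G)$, the equality $s_c(v)=\min(k,\deg(v))$ says precisely that $v\in\Corr(c)$. So Proposition~\ref{pr:main} gives $\chi'_{App}(\G)\le\Delta(\G)$. The point mass at a vertex of maximum degree shows the reverse inequality.
\end{proof}

\section{Approximate balanced orientation}

\begin{proof}[Proof of Theorem~\ref{th:main}~(II)]
A vertex of odd degree lies in no set $\Corr(S)$, so the point mass at such a vertex rules out approximate balanced orientation.

Suppose that all degrees are even. The \emph{subdivision} of $\G$ is the bipartite Borel graph on $V\sqcup\uE$ that joins $v$ to $e$ when $e\in N(v)$. Apply Lemma~\ref{lem:split} to it, and write $d_n(v,e)$ for the color of the edge joining $v$ to $e$. Fix a Borel linear order on $V$. Define an orientation $S_n$ of $\G$ by directing $e=\{x,y\}$, where $x<y$, away from $x$ if and only if $d_n(x,e)=0$.

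Fix $v\in V$. For all large $n$, the coloring $d_n$ is balanced at $v$ and at each $e\in N(v)$. Balance at $e=\{v,w\}$ means that $d_n(v,e)\ne d_n(w,e)$, so $e$ is directed away from $v$ if and only if $d_n(v,e)=0$. Balance at $v$ now says that $|\out_{S_n}(v)|$ and $|\inn_{S_n}(v)|$ differ by at most one. Their sum is even, so they are equal. Thus every vertex belongs to $\Corr(S_n)$ for all large $n$, and $\mu(\Corr(S_n))\to1$ for every Borel probability measure $\mu$.
\end{proof}

\section{Approximate Schreier decoration}

As for finite graphs, we split each vertex into one copy that carries its outgoing edges and one that carries its incoming edges.

\begin{proof}[Proof of Theorem~\ref{th:main}~(III)]
We may assume that $\Delta\ge1$. Given $\mu$ and $\epsilon>0$, use (II) to find an orientation $S$ with $\mu(\Corr(S))>1-\epsilon/2$. Let $\mathcal{H}$ be the bipartite Borel graph on $V\times 2$ that joins $(v,0)$ to $(w,1)$ when $(v,w)\in S$. Its edges are in Borel bijection with those of $\G$. Under this bijection, the edges at $(v,0)$ correspond to $\out_S(v)$ and the edges at $(v,1)$ to $\inn_S(v)$.

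Apply Proposition~\ref{pr:main} to $\mathcal{H}$ with $k=\Delta$, with error $\epsilon/4$, and with the product of $\mu$ and the uniform measure on $2$. Regard the resulting coloring $c$ as an edge coloring of $\G$. The set $Z$ of those $v\in V$ that have a copy in the exceptional set of the proposition satisfies $\mu(Z)<\epsilon/2$. If $v\in\Corr(S)\setminus Z$, then both copies of $v$ have degree $\Delta$ and see $\Delta$ distinct colors, so $v\in\Corr(S,c)$. Hence $\mu(\Corr(S,c))>1-\epsilon$.
\end{proof}

\section{Remarks}

The proofs use only local finiteness, so (II) holds for all locally finite Borel graphs. Likewise, Proposition~\ref{pr:main} allows any number of colors. For example, if a locally finite bipartite Borel graph has minimum degree at least $k\ge1$, then its edges can be partitioned into $k$ Borel sets that all cover every vertex outside a set of measure less than $\epsilon$.

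As in \cite{Gre}, the orientations $S_n$ do not depend on the measure, while the coloring in the proof of (I) does. Greb\'{\i}k also observes that his constructions can be modified to give error bounds that are uniform over all invariant measures. That supplement is not part of Theorem~\ref{th:main}, and we have not reproved it.

\begin{thebibliography}{99}

\bibitem{BBW} A.~Bernshteyn, M.~Bowen and F.~Weilacher, \emph{Measurable matchings in unbalanced graphs}, arXiv:2606.11558 (2026).

\bibitem{BM} J.~A.~Bondy and U.~S.~R.~Murty, \emph{Graph Theory with Applications}, Macmillan, London, 1976.

\bibitem{BW} M.~Bowen and F.~Weilacher, \emph{Definable K\H{o}nig theorems}, Proc. Amer. Math. Soc. \textbf{151} (2023), 4991--4996.

\bibitem{CK} C.~T.~Conley and A.~S.~Kechris, \emph{Measurable chromatic and independence numbers for ergodic graphs and group actions}, Groups Geom. Dyn. \textbf{7} (2013), 127--180.

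\bibitem{CLP} E.~Cs\'oka, G.~Lippner and O.~Pikhurko, \emph{K\H{o}nig's line coloring and Vizing's theorems for graphings}, Forum Math. Sigma \textbf{4} (2016), e27.

\bibitem{Fou} J.-C.~Fournier, \emph{Colorations des ar\^etes d'un graphe}, Cahiers Centre \'Etudes Recherche Op\'er. \textbf{15} (1973), 311--314.

\bibitem{Gab} H.~N.~Gabow, \emph{Using Euler partitions to edge color bipartite multigraphs}, Internat. J. Comput. Inform. Sci. \textbf{5} (1976), 345--355.

\bibitem{Gre} J.~Greb\'{\i}k, \emph{Approximate Schreier decorations and approximate K\H{o}nig's line coloring Theorem}, Ann. H. Lebesgue \textbf{5} (2022), 303--315; arXiv:2110.01914.

\bibitem{GP} J.~Greb\'{\i}k and O.~Pikhurko, \emph{Measurable versions of Vizing's theorem}, Adv. Math. \textbf{374} (2020), 107378.

\bibitem{Kec} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

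\bibitem{KM} A.~S.~Kechris and B.~D.~Miller, \emph{Topics in Orbit Equivalence}, Lecture Notes in Mathematics 1852, Springer, 2004.

\bibitem{Kun} G.~Kun, \emph{The measurable Hall theorem fails for treeings}, preprint (2021).

\bibitem{Lac} M.~Laczkovich, \emph{Closed sets without measurable matching}, Proc. Amer. Math. Soc. \textbf{103} (1988), 894--896.

\bibitem{MNS} Y.~Maus, A.~Nolin and F.~Schager, \emph{Fast deterministic distributed degree splitting}, arXiv:2604.00724 (2026).

\bibitem{Toth} L.~M.~T\'oth, \emph{Invariant Schreier decorations of unimodular random networks}, Ann. H. Lebesgue \textbf{4} (2021); arXiv:1906.03137.

\bibitem{dW71} D.~de Werra, \emph{Equitable colorations of graphs}, Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle \textbf{5} (1971), 3--8.

\bibitem{dW09} D.~de Werra, \emph{From L.~Euler to D.~K\"onig}, RAIRO Oper. Res. \textbf{43} (2009), 247--251.

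\end{thebibliography}

\end{document}
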